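\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\renewcommand{\Re}{\operatorname{Re}}

\title[Reciprocal and Mertens function of a modular $L$-function]{New bounds for the reciprocal of a modular $L$-function and for its Mertens function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ be a holomorphic newform with trivial nebentypus and without complex multiplication. We show that $L(\sigma+it,f)\neq 0$ for $\sigma\ge 1-1/(7.77\log t)$ and all large $t$. In this region, we bound $L(s,f)$ and its reciprocal by quantities of the orders
\begin{equation*}
(\log t)^{0.798}\qquad\text{and}\qquad(\log t)^{0.6963}.
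\end{equation*}
The first bound is unconditional, and the second uses a zero-free half-plane for $\zeta(s)$, as has recently been announced. Both go below the exponent $8/(3\pi)=0.848\ldots$ given by the Sato--Tate law. We also prove that the Mertens function of $f$ is $O(x\exp(-0.717\sqrt{\log x}))$, and we bound its twists by $n^{-it}$ uniformly in $t$. The main tool is a sharp bound for the correlation between the Sato--Tate law and the uniform law on the circle.
\end{abstract}

\maketitle

\section{Introduction}

Recall that the Riemann Hypothesis (RH) places the non-trivial zeros of $\zeta(s)$ on the line $\sigma=1/2$, where $s=\sigma+it$. Any zero-free region for $\zeta(s)$ leads to an upper bound for $1/\zeta(s)$, and from there to a bound for $M(x)=\sum_{n\le x}\mu(n)$. Lee and Leong \cite{LL} made both steps explicit in the classical, Littlewood, and Korobov--Vinogradov regions. In the classical region, their bound for $1/\zeta(s)$ has order $(\log t)^{11/12}$ rather than the traditional $\log t$.

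Much has changed for $\zeta(s)$ since then. The zero-free half-plane $\sigma>7/8$ was announced in \cite{OAI}, and a proof of the RH has now been announced as well; see the accounts \cite{AC,Holtz}. The RH gives $1/\zeta(1+it)\ll\log\log t$, by a theorem of Littlewood, and
\begin{equation}\label{eqn:Sound}
M(x)\ll\sqrt{x}\exp\big((\log x)^{1/2+o(1)}\big),
\end{equation}
by a theorem of Soundararajan \cite{Sound}, which is refined in \cite{BF,BFH}.

As far as we know, these advances have not reached the $L$-function of a general modular form; see \cite{Criteria} for criteria in this direction. For such an $L$-function only a zero-free region of classical shape is known, so the questions studied in \cite{LL} remain open in their original form.

Throughout, $f$ is a fixed normalised newform of even weight $k\ge2$ and any level, with trivial nebentypus and without complex multiplication. Examples are Ramanujan's discriminant form and the form attached to any non-CM elliptic curve over $\mathbb Q$. With the critical line at $\sigma=1/2$, write
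\begin{equation*}
L(s)=L(s,f)=\sum_{n\ge1}\frac{\lambda(n)}{n^s},\qquad
\frac1{L(s)}=\sum_{n\ge1}\frac{\mu_f(n)}{n^s},\qquad
M_f(x)=\sum_{n\le x}\mu_f(n).
\end{equation*}

In this paper, we widen the classical zero-free region of $L(s)$ at large heights and lower the order of magnitude of $L(s)^{\pm1}$ inside it. We then deduce bounds for $M_f(x)$ and its twists. The following headline theorem collects numerical cases of Theorems \ref{thm:obj1} and \ref{thm:obj2}, which are stated in Section \ref{sec:results}.

\begin{theorem}\label{thm:headline}
Let $t$ be sufficiently large in terms of $f$. First, if
\begin{equation}\label{eqn:hl1}
\sigma\ge1-\frac1{7.77\log t},\quad\text{then}\quad L(\sigma+it)\ne0\quad\text{and}\quad|L(\sigma+it)|^{\pm1}\ll_f(\log t)^{0.798}.
\end{equation}
Second, if $\zeta(s)$ has no zeros in some half-plane $\sigma>\Theta$ with $\Theta<1$, then in the same region
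\begin{equation}\label{eqn:hl2}
|L(\sigma+it)|^{\pm1}\ll_f(\log t)^{0.6963}.
\end{equation}
Third, unconditionally and for all $x\ge2$,
\begin{equation}\label{eqn:hl3}
M_f(x)\ll_f x\exp\big(-0.717\sqrt{\log x}\big).
\end{equation}
\end{theorem}

\begin{remark}
The best earlier bound for $|L(1+it)|^{\pm1}$ that we know to hold for every large $t$ has order $(\log t)^{8/(3\pi)}$. It comes from inserting absolute values in the Euler product, because $8/(3\pi)$ is the mean of $|\lambda(p)|$ under the Sato--Tate law. That this mean lies below $1$ goes back to Elliott, Moreno, and Shahidi \cite{EMS}. To do better, one must find cancellation in sums of $\lambda(p)p^{-it}$ over primes smaller than every fixed power of $t$.
\end{remark}

\begin{remark}
Creech et al.\ \cite{Creech} have given a zero-free region for newforms in which the constant corresponding to our $7.77$ is about $16.7$. Their region is completely explicit and uniform in $f$. Ours applies only beyond a height that depends on $f$, and we do not compute this height.
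\end{remark}

\begin{remark}
Our results fall short of the two main goals in this subject. We do not improve the exponent $1/2$ of $\log x$ in \eqref{eqn:Sound}, and we do not obtain a zero-free region for $L(s)$ whose shape is wider than the classical one. The Generalised Riemann Hypothesis would replace the right-hand side of \eqref{eqn:hl2} by a power of $\log\log t$.
\end{remark}

\section{Results}\label{sec:results}

We first bound $L(s)^{\pm1}$ in a widened zero-free region (Objective 1), and then bound sums of $\mu_f(n)$ (Objective 2). The statements involve three constants,
\begin{equation}\label{eqn:constants}
\alpha=\frac8{3\pi},\qquad\kappa=J_0(\tfrac12)-J_1(\tfrac12),\qquad
Z=\Big(\frac34-(6\sqrt e-9)\kappa\Big)^{-1},
\end{equation}
where $J_0$ and $J_1$ are Bessel functions.

Information about $\zeta(s)$ enters only through the bound
\begin{equation}\label{eqn:Delta}
\frac{\zeta'}{\zeta}(\sigma+it)\ll\Delta(t):=\big(\log(|t|+16)\big)^{\xi}\big(\log\log(|t|+16)\big)^{1-\xi}
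\qquad(\sigma>1,\ |t|\ge1).
\end{equation}
We call $\xi\in[0,1)$ \emph{admissible} if \eqref{eqn:Delta} holds. By Lemma \ref{lem:admissible} below, $\xi=2/3$ is admissible, and so is $\xi=0$ if $\zeta(s)$ has a zero-free half-plane $\sigma>\Theta$ with $\Theta<1$. The announcements \cite{OAI,AC,Holtz} are relevant only to the second case. Implied constants may depend on $f$ and on any parameters described as fixed.

\subsection{Objective 1}

\begin{theorem}\label{thm:obj1}
Fix $W>Z$ and an admissible $\xi$. There is a number $t_0=t_0(f,W)$ such that, if $|t|\ge t_0$ and
\begin{equation*}
\sigma\ge1-\frac1{W\log|t|},
\end{equation*}
then $L(\sigma+it)\neq0$ and
\begin{equation}\label{eqn:obj1}
|L(\sigma+it)|^{\pm1}\ll(\log|t|)^{\kappa}\,\Delta(t)^{\alpha-\kappa}.
\end{equation}
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|c|}
\hline
Zero-free region for $\zeta(s)$ & $\xi$ & Power of $\log|t|$ & Power of $\log\log|t|$\\
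\hline
Korobov--Vinogradov & $2/3$ & $0.79795\ldots$ & $0.05087\ldots$\\
Any half-plane & $0$ & $0.69620\ldots$ & $0.15262\ldots$\\
\hline
\end{tabular}
\caption{The exponents in \eqref{eqn:obj1}.}\label{tab:exponents}
\end{table}

The idea of the proof is as follows. Over a long range of primes, $\lambda(p)$ obeys the Sato--Tate law and $p^{it}$ is uniformly distributed on the circle. We do not know that the two are independent. However, the two laws have different shapes, and this alone limits the correlation to $\kappa$. The same bound, used in place of the usual non-negative trigonometric polynomial, gives the zero-free region.

\begin{remark}
Playing a real sequence against the equidistribution of $p^{it}$ is an idea of Hall and Tenenbaum \cite{HT}. The extremal correlation is an instance of the rearrangement inequality \cite[Ch.~X]{HLP}, which we use in the dual form familiar from optimal transport. Our treatment of the zeros follows Heath-Brown \cite{HB}.
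\end{remark}

\subsection{Objective 2}

\begin{theorem}\label{thm:obj2}
Fix $\eta<2/\sqrt Z$ and an admissible $\xi$. For $x\ge3$, we have
\begin{equation}\label{eqn:obj2a}
M_f(x)\ll x\exp\big(-\eta\sqrt{\log x}\big).
\end{equation}
Moreover, uniformly for all real $t$,
\begin{equation}\label{eqn:obj2b}
\Big|\sum_{n\le x}\mu_f(n)n^{-it}\Big|+\Big|\sum_{n\le x}\lambda(n)n^{-it}\Big|
\ll\frac{x\,\Delta(t)^{\alpha-\kappa}}{(\log x)^{1-\kappa}}.
\end{equation}
\end{theorem}

\begin{remark}
Absolute values give $x(\log x)^{\alpha-1}$ in \eqref{eqn:obj2b}. Hence \eqref{eqn:obj2b} detects cancellation as soon as $\log x/\Delta(t)\to\infty$. If $\xi=0$ and $\log\log(|t|+16)=(\log x)^{o(1)}$, then the power of $\log x$ saved rises from $0.1511\ldots$ to $0.3037\ldots-o(1)$.
\end{remark}

\begin{remark}
A direct contour shift, as in \cite{LL}, gives \eqref{eqn:obj2a} only for $\eta<1/\sqrt Z$. We gain the factor $2$ by inserting a mollifier. Pintz \cite{Pintz} gained the same factor in the prime number theorem using zero-density estimates.
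\end{remark}

\subsection{Computations}

The power series of the Bessel functions give
\begin{equation*}
J_0(\tfrac12)=1-\tfrac1{16}+\tfrac1{1024}-\tfrac1{147456}+\cdots=0.938469\ldots,\qquad
J_1(\tfrac12)=\tfrac14-\tfrac1{128}+\tfrac1{12288}-\cdots=0.242268\ldots.
\end{equation*}
Therefore
\begin{equation*}
\alpha=0.84882\ldots,\qquad\kappa=0.69620\ldots,\qquad Z=7.766\ldots,\qquad 2/\sqrt Z=0.7176\ldots.
\end{equation*}
These values yield Table \ref{tab:exponents}. They also show that Theorem \ref{thm:headline} follows from Theorems \ref{thm:obj1} and \ref{thm:obj2}, with $W=7.77$ and $\eta=0.717$.

\subsection{Structure of the paper}

Section \ref{sec:primes} contains our bounds for sums of $\lambda(p)p^{-it}$. We apply them in Section \ref{sec:reciprocal} to prove Theorem \ref{thm:obj1}, and we prove Theorem \ref{thm:obj2} in Section \ref{sec:Mertens}.

\section{Parametrised bounds for sums over primes}\label{sec:primes}

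The numbers $\lambda(p)$ are real, and Deligne's bound \cite{Deligne} lets us write $\lambda(p)=2\cos\theta_p$ with $\theta_p\in[0,\pi]$. For a function $H$ on $[0,\pi]$, we denote its Sato--Tate mean by
\begin{equation*}
\langle H\rangle=\frac2\pi\int_0^\pi H(\theta)\sin^2\theta\,d\theta.
\end{equation*}
In particular, $\langle|2\cos\theta|\rangle=\alpha$. The first part of the next result will control $\log L(s)$, and the second will control $L'(s)/L(s)$.

\begin{proposition}\label{prop:primes}
Fix an admissible $\xi$. For all $x\ge e$ and all real $t$,
\begin{equation}\label{eqn:primes1}
\Big|\sum_{p\le x}\frac{\lambda(p)}{p^{1+it}}\Big|\le\kappa\log\log x+(\alpha-\kappa)\log\Delta(t)+O(1).
\end{equation}
In addition, fix a continuous, compactly supported function $w\ge0$ on $[0,\infty)$. As $t\to\infty$,
\begin{equation}\label{eqn:primes2}
\Big|\sum_p\frac{\lambda(p)\log p}{p^{1+it}}\,w\Big(\frac{\log p}{\log t}\Big)\Big|\le\Big(\kappa\int_0^\infty w(u)\,du+o(1)\Big)\log t.
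\end{equation}
\end{proposition}

We record the two distribution laws in Section \ref{ssec:aux}, prove the inequality that links them in Section \ref{ssec:tech}, and complete the proof in Section \ref{ssec:proof}.

\subsection{Auxiliary results}\label{ssec:aux}

For any bounded sequence $c_p$ and any $x\ge e$, Chebyshev's estimates give
\begin{equation}\label{eqn:truncate}
\sum_{p\le x}\frac{c_p}p=\sum_p\frac{c_p}{p^{1+1/\log x}}+O\big(\sup_p|c_p|\big).
\end{equation}

\begin{lemma}\label{lem:ST}
Fix a Lipschitz function $H$ on $[0,\pi]$. For $x\ge e$,
\begin{equation*}
\sum_{p\le x}\frac{H(\theta_p)}p=\langle H\rangle\log\log x+O(1)
\quad\text{and}\quad
\sum_{p\le x}\frac{H(\theta_p)\log p}p=\langle H\rangle\log x+O\big((\log x)^{2/3}\big).
\end{equation*}
\end{lemma}

\begin{proof}
Building on Newton and Thorne \cite{NT}, Thorner \cite[Thm.~1.1]{Thorner} proved that
\begin{equation*}
\#\{p\le x:\theta_p\in I\}=\langle\mathbf 1_I\rangle\,\pi(x)+O_f\Big(\pi(x)\frac{\log(2\log x)}{\sqrt{\log x}}\Big),
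\end{equation*}
uniformly for intervals $I\subseteq[0,\pi]$ and $x\ge3$. Integrating against $H'$, we find that
\begin{equation*}
\sum_{p\le x}H(\theta_p)=\langle H\rangle\,\pi(x)+O\big(x(\log x)^{-4/3}\big).
\end{equation*}
Both claims now follow from partial summation and Mertens' theorems.
\end{proof}

\begin{lemma}\label{lem:admissible}
The value $\xi=2/3$ is admissible. If $\zeta(s)\ne0$ for $\sigma>\Theta$, where $\Theta<1$, then $\xi=0$ is admissible.
\end{lemma}

\begin{proof}
The first claim is the Korobov--Vinogradov bound; an explicit form for large $|t|$ is \cite[Lem.~4.1]{LL}. For the second, we may assume that $1<\sigma\le2$. Put $\tau=|t|+16$. The explicit formula gives
\begin{equation*}
\sum_{n\le x}\Lambda(n)n^{-it}=\frac{x^{1-it}}{1-it}+O\big(x^\Theta\log^2(x\tau)\big).
\end{equation*}
Partial summation beyond $y=(\log\tau)^{3/(1-\Theta)}$ then shows that
\begin{equation*}
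-\frac{\zeta'}\zeta(s)=\sum_{n\le y}\frac{\Lambda(n)}{n^s}+\frac{y^{1-s}}{s-1}+O(1)\ll\log\log\tau.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem:uniform}
Fix an admissible $\xi$. For $|t|\ge1$, integers $j\ge1$, and $x\ge y:=e^{\Delta(t)}$,
\begin{equation}\label{eqn:unif1}
\sum_{y<p\le x}p^{-1-ijt}\ll\log(2j).
\end{equation}
If $j\ge1$ is fixed and $w$ is as in Proposition \ref{prop:primes}, then as $t\to\infty$,
\begin{equation}\label{eqn:unif2}
\sum_p\frac{\log p}{p^{1+ijt}}\,w\Big(\frac{\log p}{\log t}\Big)=o(\log t).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqn:truncate} and \eqref{eqn:Delta}, the sum in \eqref{eqn:unif1} equals
\begin{equation*}
-\int_{1+1/\log x}^{1+1/\log y}\frac{\zeta'}\zeta(\sigma+ijt)\,d\sigma+O(1)\ll1+\frac{\Delta(jt)}{\Delta(t)}.
\end{equation*}
Since $\Delta(jt)\le(1+\log j)\Delta(t)$, this proves \eqref{eqn:unif1}.

For \eqref{eqn:unif2}, first replace $w(u)$ by $e^{-au}$, where $a\ge1$ is a fixed integer. The sum becomes
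\begin{equation*}
-\frac{\zeta'}\zeta\Big(1+\frac a{\log t}+ijt\Big)+O(1)\ll\Delta(jt)=o(\log t).
\end{equation*}
Now let $\varepsilon>0$, and apply Weierstrass' theorem to $e^uw(u)$ as a function of $e^{-u}\in[0,1]$. This gives a finite linear combination of the functions $e^{-au}$ that differs from $w(u)$ by at most $\varepsilon e^{-u}$. The difference contributes at most
\begin{equation*}
\varepsilon\sum_p\frac{\log p}{p^{1+1/\log t}}\ll\varepsilon\log t,
\end{equation*}
and \eqref{eqn:unif2} follows.
\end{proof}

\subsection{Technical ingredients}\label{ssec:tech}

The next lemma bounds the product of the two variables by a sum of two functions, each depending on only one of them.

\begin{lemma}\label{lem:transport}
There are a function $A\in C^1[0,\pi]$ with $\langle A\rangle=\kappa$, and real numbers $b_j\ll j^{-2}$, such that
\begin{equation}\label{eqn:transport}
2\cos\theta\cos\varphi\le A(\theta)+\sum_{j\ge1}b_j\cos(j\varphi)
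\qquad(\theta\in[0,\pi],\ \varphi\in\mathbb R).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(\theta)=\theta-\frac12\sin2\theta$. As $\Phi'(\theta)=2\sin^2\theta$, this is an increasing bijection of $[0,\pi]$ that carries the Sato--Tate measure to the uniform probability measure. Define
\begin{equation*}
B(\varphi)=B_0-2\int_0^\varphi\cos\big(\Phi^{-1}(v)\big)\sin v\,dv\qquad(0\le\varphi\le\pi),
\end{equation*}
where the constant $B_0$ makes $\int_0^\pi B=0$. Extend $B$ to an even function of period $2\pi$. Its derivative is continuous and has bounded variation, so $B(\varphi)=\sum_{j\ge1}b_j\cos(j\varphi)$ with $b_j\ll j^{-2}$.

For fixed $\theta$ and $\varphi\in[0,\pi]$,
\begin{equation*}
\frac{d}{d\varphi}\big(2\cos\theta\cos\varphi-B(\varphi)\big)=2\sin\varphi\,\big(\cos\Phi^{-1}(\varphi)-\cos\theta\big).
\end{equation*}
This is non-negative for $\varphi\le\Phi(\theta)$ and non-positive for $\varphi\ge\Phi(\theta)$. Hence \eqref{eqn:transport} holds with
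\begin{equation*}
A(\theta)=2\cos\theta\cos\Phi(\theta)-B(\Phi(\theta)).
\end{equation*}
The second term of $A$ has Sato--Tate mean zero. Integrating the first by parts, we obtain
\begin{align*}
\langle A\rangle&=\frac2\pi\int_0^\pi\cos\theta\cos\Phi(\theta)\,\Phi'(\theta)\,d\theta
=\frac2\pi\int_0^\pi\sin\theta\sin\Phi(\theta)\,d\theta\\
&=\frac1\pi\int_0^\pi\Big(\cos\big(\tfrac12\sin2\theta\big)-\cos\big(2\theta-\tfrac12\sin2\theta\big)\Big)\,d\theta.
\end{align*}
By Bessel's integral, this equals $J_0(\frac12)-J_1(\frac12)$.
\end{proof}

\begin{remark}
Let $\theta$ follow the Sato--Tate law, and put $\varphi=\pm\Phi(\theta)$ with an independent fair sign. Then $\varphi$ is uniform on the circle and \eqref{eqn:transport} is an equality. So $\kappa$ cannot be lowered without some knowledge of the \emph{joint} distribution of $\theta_p$ and $p^{it}$. For comparison, the Cauchy--Schwarz inequality gives $1/\sqrt2=0.707\ldots$ in place of $\kappa$.
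\end{remark}

\subsection{Proof of Proposition \ref{prop:primes}}\label{ssec:proof}

Suppose first that $|t|<1$. By \eqref{eqn:truncate}, the sum in \eqref{eqn:primes1} is $\log L(1+1/\log x+it)+O(1)$. This is bounded, because $L(s)$ is entire and has no zeros with $\sigma\ge1$ \cite{JS}. Since $\Delta(t)\ge1$ and $\alpha>\kappa$, the bound \eqref{eqn:primes1} follows.

Now let $|t|\ge1$ and $y=e^{\Delta(t)}$. If $x\le y$, then Lemma \ref{lem:ST} bounds the sum by $\alpha\log\log x+O(1)$. This suffices, as $\log x\le\Delta(t)$. If $x>y$, then the primes $p\le y$ contribute at most $\alpha\log\Delta(t)+O(1)$.

To treat the other primes, let $r_p\ge0$ be any finitely supported weights. Apply \eqref{eqn:transport} with $\theta=\theta_p$ and $\varphi=t\log p-\omega$, sum over $p$, and maximise over real $\omega$. This gives
\begin{equation}\label{eqn:master}
\Big|\sum_pr_p\lambda(p)p^{-it}\Big|\le\sum_pr_pA(\theta_p)+\sum_{j\ge1}|b_j|\,\Big|\sum_pr_pp^{-ijt}\Big|.
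\end{equation}
Take $r_p=1/p$ for $y<p\le x$, and $r_p=0$ otherwise. By Lemma \ref{lem:ST} and \eqref{eqn:unif1}, the right-hand side is at most
\begin{equation*}
\kappa\big(\log\log x-\log\Delta(t)\big)+O\Big(1+\sum_{j\ge1}\frac{\log(2j)}{j^2}\Big).
\end{equation*}
Adding the contribution of $p\le y$ proves \eqref{eqn:primes1}.

For \eqref{eqn:primes2}, take $r_p=p^{-1}(\log p)\,w(\log p/\log t)$ in \eqref{eqn:master}. Approximating $w$ by step functions and using Lemma \ref{lem:ST}, we see that the first sum on the right is $(\kappa\int w+o(1))\log t$. Each inner sum in the second term is $O(\log t)$ uniformly in $j$, and is $o(\log t)$ for fixed $j$ by \eqref{eqn:unif2}. As $\sum|b_j|$ converges, the second term is $o(\log t)$. \qed

\section{Bounds for the reciprocal of the $L$-function}\label{sec:reciprocal}

Write $-L'(s)/L(s)=\sum\Lambda_f(n)n^{-s}$, so that $\Lambda_f(p)=\lambda(p)\log p$ and $|\Lambda_f(n)|\le2\Lambda(n)$. Let $\varrho=\beta+i\gamma$ run over the non-trivial zeros of $L(s)$, counted with multiplicity. Since $L(\bar s)=\overline{L(s)}$, it is enough to consider positive heights.

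We use the following standard facts from \cite[Ch.~5]{IK}. For $t\ge2$, there are $O(\log t)$ zeros with $|\gamma-t|\le1$, and
\begin{equation}\label{eqn:partial}
\frac{L'}L(s)=\sum_{|\gamma-t|\le1}\frac1{s-\varrho}+O(\log t)\qquad(-\tfrac14\le\sigma\le2).
\end{equation}
Also, the classical zero-free region says that
\begin{equation*}
\ell^*:=\liminf_{\gamma\to\infty}\,(1-\beta)\log\gamma\in(0,\infty].
\end{equation*}

We also need the Weyl-type bound $L(\frac12+it)\ll t^{1/3}\log t$ for $t\ge2$. This is due to Good \cite{Good} in level one, and to Booker, Milinovich, and Ng \cite{BMN} in general. By the Phragm\'en--Lindel\"of principle, it implies that for each fixed $\varepsilon>0$,
\begin{equation}\label{eqn:Weyl}
L(\sigma+it)\ll(|t|+2)^{\frac23\max\{1-\sigma,\,0\}+\varepsilon}\qquad(\sigma\ge\tfrac12).
\end{equation}

Our first step is a preparatory bound, valid in any region that is narrower than the true one.

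\begin{lemma}\label{lem:prep}
Fix $0<\ell<\ell^*$. If $t$ is large and $\sigma\ge1-\ell/\log t$, then
\begin{equation*}
L(s)\ne0,\qquad\frac{L'}L(s)\ll\log t,\qquad\text{and}\qquad\log|L(s)|\ll\log\log t.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\sigma_1=1+1/\log t$ and $s_1=\sigma_1+it$. For $\sigma\ge\sigma_1$, the claims follow from the Euler product. Taking real parts in \eqref{eqn:partial} at $s_1$, and using $\Re(s_1-\varrho)\ge1/\log t$, we obtain
\begin{equation*}
\sum_{|\gamma-t|\le1}|s_1-\varrho|^{-2}\ll(\log t)^2.
\end{equation*}
Now let $1-\ell/\log t\le\sigma\le\sigma_1$. As $\ell<\ell^*$, each zero in this sum satisfies $|s-\varrho|\gg1/\log t$, and hence $|s-\varrho|\asymp|s_1-\varrho|$. Therefore \eqref{eqn:partial} gives
\begin{equation*}
\frac{L'}L(s)-\frac{L'}L(s_1)\ll\log t+\frac1{\log t}\sum_{|\gamma-t|\le1}|s_1-\varrho|^{-2}\ll\log t.
\end{equation*}
Integrating from $s_1$ to $s$ gives the last claim.
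\end{proof}

\begin{proposition}\label{prop:zfr}
We have $\ell^*\ge1/Z$.
\end{proposition}

\begin{proof}
We may assume that $\ell^*$ is finite. Let $\varrho_0=\beta_0+it$ run through a sequence of zeros with $t\to\infty$ and $(1-\beta_0)\log t\to\ell^*$. Fix $0<\ell<\ell^*$ and $0<\delta<1/5$, and put
\begin{equation*}
s=1-\frac\ell{\log t}+it,\qquad h=\frac1{2\ell^*},\qquad X=t^h.
\end{equation*}
For large $t$, every zero with $|\gamma-t|\le1$ satisfies $\Re(s-\varrho)>0$. We will compare an upper and a lower bound for the real part of
\begin{equation*}
S=\sum_{n\le X}\frac{\Lambda_f(n)}{n^s}\Big(1-\frac{\log n}{\log X}\Big).
\end{equation*}
Both bounds involve the function
\begin{equation*}
G(z)=\int_0^1(1-u)e^{-zu}\,du=\frac{e^{-z}-1+z}{z^2}.
\end{equation*}
Note that $\Re G(iy)=(1-\cos y)/y^2\ge0$, and that $G(z)\to0$ as $|z|\to\infty$ with $\Re z\ge0$. By the minimum principle, $\Re G(z)\ge0$ whenever $\Re z\ge0$.

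\medskip\noindent\textsc{Step I: the explicit formula.}
By Mellin inversion,
\begin{equation*}
S=-\frac1{2\pi i\log X}\int_{(1)}\frac{L'}L(s+z)\,\frac{X^z-1}{z^2}\,dz.
\end{equation*}
Move the contour to $\Re(s+z)=-1/4$. No trivial zero is crossed, and the new integral is $O(\log t)$. Thus
\begin{equation*}
S=-\frac{L'}L(s)-\sum_\varrho\frac{X^{\varrho-s}-1}{(s-\varrho)^2\log X}+O(1).
\end{equation*}
Here $|X^{\varrho-s}|\le e^{h\ell}$, and $\sum_{|s-\varrho|>\delta}|s-\varrho|^{-2}\ll_\delta\log t$. It follows that
\begin{equation}\label{eqn:step1}
S=-\frac{L'}L(s)+\sum_{|s-\varrho|\le\delta}\Big(\frac1{s-\varrho}-G\big((s-\varrho)\log X\big)\log X\Big)+O_\delta(1).
\end{equation}

\medskip\noindent\textsc{Step II: the upper bound.}
Choose $r\in[\frac15,\frac14]$ so that the circle of radius $r$ about $s$ passes through no zero. The Jensen-type formula \cite[Lem.~3.2]{HB} states that
\begin{equation*}
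-\Re\frac{L'}L(s)=-\sum_{|s-\varrho|<r}\Re\Big(\frac1{s-\varrho}-\frac{s-\varrho}{r^2}\Big)-\frac1{\pi r}\int_0^{2\pi}\cos v\,\log|L(s+re^{iv})|\,dv.
\end{equation*}
Each real part in the sum equals $\Re(s-\varrho)\,(|s-\varrho|^{-2}-r^{-2})$, which is non-negative. For an upper bound we may therefore discard the zeros with $|s-\varrho|>\delta$. For the remaining zeros, the terms $(s-\varrho)/r^2$ total $O(\delta\log t)$, with an implied constant independent of $\delta$.

Where $\cos v\ge0$, the integrand is $O(\log\log t)$, by Lemma \ref{lem:prep} with a slightly larger $\ell$. Where $\cos v<0$, the bound \eqref{eqn:Weyl} gives
\begin{equation*}
\log|L(s+re^{iv})|\le\big(\tfrac23r|\cos v|+o(1)\big)\log t.
\end{equation*}
Since $\int_{\pi/2}^{3\pi/2}\cos^2v\,dv=\pi/2$, we conclude that
\begin{equation*}
-\Re\frac{L'}L(s)+\sum_{|s-\varrho|\le\delta}\Re\frac1{s-\varrho}\le\Big(\frac13+O(\delta)+o(1)\Big)\log t.
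\end{equation*}
Insert this in \eqref{eqn:step1}, and use $\Re G\ge0$ to discard every zero other than $\varrho_0$. As $(s-\varrho_0)\log X\to h(\ell^*-\ell)$, we obtain
\begin{equation}\label{eqn:step2}
\Re S\le\Big(\frac13-h\,G\big(h(\ell^*-\ell)\big)+O(\delta)+o(1)\Big)\log t.
\end{equation}

\medskip\noindent\textsc{Step III: the lower bound.}
The higher prime powers contribute $O(1)$ to $S$. For the primes, apply \eqref{eqn:primes2} with $w(u)=e^{\ell u}\max\{1-u/h,0\}$. This weight has integral $hG(-h\ell)$, so
\begin{equation}\label{eqn:step3}
\Re S\ge-\big(\kappa h\,G(-h\ell)+o(1)\big)\log t.
\end{equation}

Compare \eqref{eqn:step2} with \eqref{eqn:step3}. Letting $t\to\infty$, then $\delta\to0$, and finally $\ell\to\ell^*$, we find that
\begin{equation*}
\frac1{2\ell^*}\Big(G(0)-\kappa\,G(-\tfrac12)\Big)\le\frac13.
\end{equation*}
Now $G(0)=\frac12$ and $G(-\frac12)=4\sqrt e-6$. Hence $\ell^*\ge\frac34-(6\sqrt e-9)\kappa=1/Z$.
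\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:obj1}]
By Proposition \ref{prop:zfr}, we may take $\ell=1/W$ in Lemma \ref{lem:prep}. This proves that $L(s)\neq0$ in the stated region.

The bound \eqref{eqn:obj1} is trivial for $\sigma\ge2$. If $1+1/\log t\le\sigma\le2$, put $x=e^{1/(\sigma-1)}$, so that $e\le x\le t$. The Euler product and \eqref{eqn:truncate} give
\begin{equation}\label{eqn:logL}
\log|L(\sigma+it)|=\Re\sum_{p\le x}\frac{\lambda(p)}{p^{1+it}}+O(1).
\end{equation}
Then \eqref{eqn:obj1} follows from \eqref{eqn:primes1}.

The remaining values of $\sigma$ fill an interval of length $O(1/\log t)$. On this interval $L'/L\ll\log t$ by Lemma \ref{lem:prep}, so $\log|L(s)|$ changes by only $O(1)$.
\end{proof}

\section{Bounds for the Mertens function}\label{sec:Mertens}

In Section \ref{ssec:mollifier} we prove a mean value estimate. We use it to establish \eqref{eqn:obj2a} in Section \ref{ssec:untwisted}, and we prove \eqref{eqn:obj2b} in Section \ref{ssec:twisted}. Note that $|\lambda(n)|$ and $|\mu_f(n)|$ are both at most the divisor function $d(n)$.

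\subsection{A mollified mean value}\label{ssec:mollifier}

For large $T$, let
\begin{equation*}
P(s)=\sum_{n\le T}\frac{\mu_f(n)}{n^s}\qquad\text{and}\qquad\Psi(s)=1-L(s)P(s).
\end{equation*}
Both functions are entire, and
\begin{equation}\label{eqn:split}
\frac1{L(s)}=P(s)\big(1+\Psi(s)\big)+\frac{\Psi(s)^2}{L(s)}.
\end{equation}

\begin{lemma}\label{lem:mean}
Uniformly for $\frac34\le\sigma\le2$,
\begin{equation*}
\int_{-2T}^{2T}|\Psi(\sigma+it)|^2\,dt\ll\big(1+T^{28(1-\sigma)}\big)(\log T)^{16}.
\end{equation*}
\end{lemma}

\begin{proof}
Let $Y=T^{12}$ and $|t|\le2T$. Start from
\begin{equation*}
\sum_{n\ge1}\frac{\lambda(n)}{n^s}e^{-n/Y}=\frac1{2\pi i}\int_{(1)}L(s+z)\Gamma(z)Y^z\,dz,
\end{equation*}
and move the contour to $\Re z=-1/4$. By \eqref{eqn:Weyl}, the sum equals $L(s)+O(T^{-5/2})$. Within the same error, we may delete the terms with $n>T^{13}$, and replace $e^{-n/Y}$ by $1$ for $n\le T$.

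Now multiply by $P(s)$, which is $O(T^{1/2})$. Since $\mu_f$ is the Dirichlet inverse of $\lambda$, we obtain
\begin{equation*}
\Psi(s)=\sum_{T<n\le T^{14}}\frac{c_n}{n^s}+O(T^{-2}),\qquad|c_n|\le d_4(n).
\end{equation*}
By the mean value theorem of Montgomery and Vaughan \cite{MV}, the integral in the lemma is
\begin{equation*}
\ll1+\sum_{T<n\le T^{14}}\frac{d_4(n)^2(T+n)}{n^{2\sigma}}\ll\big(1+T^{28(1-\sigma)}\big)\sum_{n\le T^{14}}\frac{d_4(n)^2}n.
\end{equation*}
The last sum is $O((\log T)^{16})$.
\end{proof}

\subsection{Proof of (\ref{eqn:obj2a})}\label{ssec:untwisted}

Fix $W>Z$ with $\eta<2/\sqrt W$. We combine Theorem \ref{thm:obj1}, for $\xi=2/3$, with the non-vanishing of $L(s)$ on $\sigma=1$. This gives a constant $\tau_0\ge16$ such that, for all real $t$,
\begin{equation}\label{eqn:region}
\sigma\ge\sigma_W(t):=1-\frac1{W\log(|t|+\tau_0)}
\quad\text{implies}\quad\frac1{L(s)}\ll\log(|t|+\tau_0).
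\end{equation}

Let $x$ be large, and put $c=1+1/\log x$ and $T=\exp(\sqrt{\log x})$. The sum of $d(n)$ over any subinterval of $[x/2,2x]$ of length $x/T$ is $O(x\log x/T)$. The truncated Perron formula therefore gives
\begin{equation*}
M_f(x)=\frac1{2\pi i}\int_{c-iT}^{c+iT}\frac{x^s}{sL(s)}\,ds+O\Big(\frac{x(\log x)^2}T\Big).
\end{equation*}
We split the integrand according to \eqref{eqn:split}. Any error of size $O(xT^{-3/4})$ is acceptable, since $2/\sqrt Z<3/4$.

In the rectangle $\frac12\le\sigma\le c$, $|t|\le T$, both $L(s)$ and $P(s)$ are $O(T^{1-\sigma+\varepsilon})$. For the first term of \eqref{eqn:split}, we move the contour to $\sigma=1/2$. This term contributes $O(x^{1/2}T^2+xT^{-1+3\varepsilon})$, which is acceptable when $\varepsilon$ is small.

For the second term, we move the contour to the curve $\sigma=\sigma_W(t)$. By \eqref{eqn:region}, the horizontal segments contribute $O(xT^{-1+5\varepsilon})$. Cut the curve into $O(\log T)$ pieces $C_U$, on which $U\le|t|+\tau_0\le2U$ with $U\ge\tau_0$. The contribution of $C_U$ is
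\begin{equation}\label{eqn:piece}
\ll\frac{\log T}U\,x^{1-1/(W\log2U)}\int_{C_U}|\Psi(s)|^2\,dt.
\end{equation}
The function $|\Psi|^2$ is subharmonic, so it is at most its average over a disc of radius $r=1/\log T$. Writing $\sigma_U=1-1/(W\log U)$, we deduce from Lemma \ref{lem:mean} that
\begin{equation*}
\int_{C_U}|\Psi(s)|^2\,dt\ll\frac1r\int_{\sigma_U-r}^{1+r}\int_{-2T}^{2T}|\Psi(\sigma+it)|^2\,dt\,d\sigma\ll T^{28/(W\log U)}(\log T)^{17}.
\end{equation*}
Since $\log2U\le2\log U$, the quantity \eqref{eqn:piece} is
\begin{equation*}
\ll x(\log T)^{18}\exp\Big(-\frac{\log x-56\sqrt{\log x}}{W\log2U}-\log2U\Big)
\ll x(\log x)^9\exp\Big(-2\sqrt{\frac{\log x}W}\Big).
\end{equation*}
The last step is the inequality of arithmetic and geometric means. Summing over $U$ proves \eqref{eqn:obj2a}, because $\eta<2/\sqrt W$. \qed

\subsection{Proof of (\ref{eqn:obj2b})}\label{ssec:twisted}

We use Hal\'asz's theorem in the form given by Granville, Harper, and Soundararajan \cite[Thm.~1.1]{GHS}. Let $g$ be a multiplicative function with Dirichlet series $F(s)$, and suppose that the coefficients of $F'/F$ are bounded in modulus by $2\Lambda(n)$. Then, for large $x$,
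\begin{equation}\label{eqn:Halasz}
\sum_{n\le x}g(n)\ll\frac x{\log x}\int_{1/\log x}^1\max_{|u|\le(\log x)^2}\Big|\frac{F(1+v+iu)}{1+v+iu}\Big|\,\frac{dv}v+\frac{x(\log\log x)^2}{\log x}.
\end{equation}

Take $g(n)=\mu_f(n)n^{-it}$ or $g(n)=\lambda(n)n^{-it}$, so that $F(s)=L(s+it)^{\mp1}$. The formula \eqref{eqn:logL} holds for every $1<\sigma\le2$ and every real height, with the sum truncated at $e^{1/(\sigma-1)}$. So, for $0<v\le1$, the bound \eqref{eqn:primes1} gives
\begin{equation*}
|F(1+v+iu)|\ll v^{-\kappa}\Delta(t+u)^{\alpha-\kappa}\ll v^{-\kappa}\Delta(t)^{\alpha-\kappa}(1+|u|).
\end{equation*}
Hence the integral in \eqref{eqn:Halasz} is $O\big((\log x)^\kappa\Delta(t)^{\alpha-\kappa}\big)$. This proves \eqref{eqn:obj2b}, and completes the proof of Theorem \ref{thm:obj2}. \qed

\end{document}
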